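# Lee–Yang zeros and the path phase transition of a driven Ising ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the work $W$ done on a short-range Ising ferromagnet with Glauber dynamics when the field is reversed in a finite time $t_{\rm f}$. We prove that all zeros of $\langle e^{\lambda W}\rangle$ lie on the line $\operatorname{Re}\lambda=-\beta/2$, under an explicit condition independent of the system size. The condition holds at any temperature for fast reversals, and at any duration for strong coupling. On $\mathbb Z^d$, $d\ge2$, we prove that the path phase transition found numerically by Imparato and Peliti in mean field takes place, and we locate its threshold within $O(t_{\rm f})$ of the equilibrium critical coupling. In the coexistence interval the work distribution is exponential, in the sense of large deviations. We show that this last property fails in the mean-field model.

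## 1. Introduction

The relations of Jarzynski [1] and Crooks [2] have drawn attention to the rare fluctuations of the work done on a manipulated system. In a large system, the generating function of the work defines a free energy on the space of paths [3,4], and one may ask whether it has singularities. Imparato and Peliti [5] considered a mean-field Ising model whose field is reversed at a constant rate $r$. By solving the saddle-point equations numerically, they found a corner in the path free energy for couplings above a threshold $J^*(r)$. They interpreted it as an interval in which the work distribution is exponential, a behaviour conjectured earlier by Ritort [3].

Related singularities have since been found in the distribution of the magnetization after a temperature quench. They have been studied in mean field [6], and on lattices by approximations and simulations [7,8]; a rigorous precursor is the loss of the Gibbs property in [9]. Recent results on the work concern its scaling with the driving rate [10,11] and its limit laws in mean-field cycles [12]. Zeros of a dynamical generating function were computed for the time-integrated energy of the Glauber chain in [13]. To our knowledge, the transition of [5] has not been established in any short-range model driven at finite speed, and no general theorem locates the zeros of the work generating function.

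In the present contribution we obtain both results. We first prove a Lee–Yang theorem for the work on arbitrary graphs of bounded degree (Theorem 1). It leaves only one possible position for a singularity. We then show that on $\mathbb Z^d$ a corner always produces an exponential interval (Theorem 2). Finally we determine the phase diagram in the region
$$\gamma t_{\rm f}\le\theta\,|\beta J-K_c|,\qquad \beta J\ge K_0 .$$
Here $\gamma$ bounds the flip rates, $K_c$ is the equilibrium critical coupling, $K_0>0$ is arbitrary, and $\theta>0$ is a constant. In this region the transition occurs if and only if $\beta J>K_c$ (Theorem 3). It therefore occurs for every duration if the coupling is strong enough, and for every subcritical temperature if the reversal is fast enough.

The dynamics generates many-spin interactions of unbounded range and of either sign, to which the circle theorem [14] does not apply. Its known extensions cover special couplings or low temperatures [15–17]. Ruelle [18] showed that the Lee–Yang polynomials in a fixed number of variables form a set with nonempty interior, but we need an estimate uniform in the volume. We combine the maximum-principle step of [14,18] with an induction on the volume of the kind used for polymer gases [19]. Expansions of spin-flip dynamics into polymers are also an established tool [20].

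## 2. The work generating function of a lattice ferromagnet

Let $(V,E)$ be a finite graph with $N$ sites, each having between $1$ and $D$ neighbours. The spins $\sigma_x=\pm1$ have energy
$$H_h(\sigma)=-J\sum_{xy\in E}\sigma_x\sigma_y-hM(\sigma),\qquad M=\sum_x\sigma_x .$$
We set $K=\beta J>0$ and $\vartheta=e^{-2K}$. An edge is *broken* if its two spins differ, and $b(\sigma)$ is the number of broken edges. Let $\sigma^x$ denote $\sigma$ with the spin at $x$ reversed. This flip occurs at rate
$$c_x(\sigma,h)=\gamma\,\varphi\big(\beta H_h(\sigma^x)-\beta H_h(\sigma)\big),$$
where $\varphi$ is continuous, $0<\varphi\le1$, and $\varphi(y)=e^{-y}\varphi(-y)$. The Metropolis and heat-bath rates are of this form.

The protocol $h(t)$ is any continuous, odd, nondecreasing function on $[-\tau,\tau]$, with $h(\tau)=h_1>0$ and duration $t_{\rm f}=2\tau$. The system starts in equilibrium at field $-h_1$. The work and its generating function are
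$$W=-\int_{-\tau}^{\tau}M(\sigma(t))\,dh(t),\qquad \Gamma(\lambda)=\langle e^{\lambda W}\rangle ,$$
so that $|W|\le2h_1N$. Our small parameter is
$$\varepsilon=30\,e^{3\beta h_1}\,\frac{\gamma t_{\rm f}}{K}. \tag{1}$$

We first cut the path at $t=0$, where its configuration is denoted by $\sigma$. For $0\le t\le\tau$ put $\omega(t)=\sigma(t)$ and $\omega'(t)=-\sigma(-t)$, and define
$$Y_x=\int_0^\tau\omega_x\,dh,\qquad Y'_x=\int_0^\tau\omega'_x\,dh,\qquad y_x=\frac{Y_x-Y'_x}{2h_1}\in[-1,1].$$
Then $W=-2h_1\sum_xy_x$, and the work done in the first half is $Y'=\sum_xY'_x$.

Apply detailed balance to each jump in the first half, as in [2], and use $c_x(-\sigma,-h)=c_x(\sigma,h)$. The probability of the whole path becomes a constant times $\vartheta^{b(\sigma)}e^{\beta Y'}\mathsf P_\sigma(\omega)\mathsf P_{-\sigma}(\omega')$, where $\mathsf P_\sigma$ is the law on $[0,\tau]$ of the process started from $\sigma$. Writing
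$$\lambda=-\frac\beta2-\frac{u}{2h_1},$$
we obtain, with $\mathcal N>0$ independent of $u$,
$$\Gamma=\mathcal N\sum_\sigma\vartheta^{b(\sigma)}\,\mathsf E_\sigma\mathsf E_{-\sigma}\prod_x e^{\beta(Y_x+Y'_x)/2+uy_x}. \tag{2}$$
Exchanging the two copies shows that $\Gamma$ is even in $u$.

Let $\xi_x,\xi'_x$ be the sets of flip times of $x$ in the two copies. We write $d\xi_x$ for the sum over the number of flips and the integral over their ordered times; the empty set has weight one. With $I_x=\int_0^\tau c_x(\omega(t),h(t))\,dt$, and $I'_x$ defined similarly, the two copies have density $\prod_xq_x$, where
$$q_x=e^{-I_x-I'_x}\prod_{t\in\xi_x}c_x(\omega(t^-),h(t))\prod_{t\in\xi'_x}c_x(\omega'(t^-),h(t)).$$
Call $x$ *frozen* if $\xi_x=\xi'_x=\emptyset$. A frozen site has exponential factor $e^{u\sigma_x}$ in (2). We write $q_x=\mathbf 1_{\{x\text{ frozen}\}}+r_x$ and expand the product.

A *cluster* is a nonempty set $X\subset V$ which is connected when sites at distance at most two are joined. Its *support* $\bar X$ consists of $X$ and its neighbours, and is connected in $(V,E)$. In each term of the expansion, the sites carrying a factor $r_x$ split uniquely into clusters with disjoint supports. The integral factorizes into the activities
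$$A_X(\sigma;u)=\int\prod_{x\in X}d\xi_x\,d\xi'_x\;r_x\,e^{\beta(Y_x+Y'_x)/2+uy_x},$$
in which the sites outside $X$ are frozen. Each $A_X$ depends only on the spins in $\bar X$, is entire in $u$, and is real for real $u$. Exchanging the copies gives
$$A_X(-\sigma;-u)=A_X(\sigma;u). \tag{3}$$
Moreover $|A_X|\le\alpha_X\,e^{|X||\operatorname{Re}u|}$, where
$$\alpha_X(\sigma)=e^{\beta h_1|X|}\int\prod_{x\in X}d\xi_x\,d\xi'_x\,|r_x| .$$

The next bound does not require the reversal to be fast. Spins on a domain wall may move freely, but the wall's own Boltzmann weight pays for this.

**Lemma 1.** *If $\varepsilon\le1$, then $\alpha_X(\sigma)\le\varepsilon^{|X|}e^{Kb_X(\sigma)}$, where $b_X$ counts the broken edges with at least one end in $X$.*

*Proof.* Put $\rho=Ke^{-2\beta h_1}/(4\gamma t_{\rm f})\ge1$. If $x$ is frozen, then $|r_x|\le I_x+I'_x$. Otherwise $r_x$ is at most the product of its rates, and this product has at least one factor. In both cases
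$$|r_x|\le\rho^{-1}e^{\rho(I_x+I'_x)}\prod_{\xi_x}(\rho c_x)\prod_{\xi'_x}(\rho c_x).$$
The copies now decouple, and $\alpha_X\le(e^{\beta h_1}/\rho)^{|X|}\Psi(0,\sigma)\Psi(0,-\sigma)$, where $\Psi$ solves the backward equation
$$-\partial_t\Psi(t,\sigma)=\rho\sum_{x\in X}c_x(\sigma,h(t))\big[\Psi(t,\sigma^x)+\Psi(t,\sigma)\big],\qquad\Psi(\tau,\cdot)=1. \tag{4}$$

We claim that
$$\bar\Psi(t,\sigma)=\exp\big[(1-t/\tau)\big(\tfrac K2b_X(\sigma)+|X|\big)\big]$$
is a supersolution. Let $\Delta_x$ be the positive part of $b(\sigma^x)-b(\sigma)$. Since $\varphi(y)\le\min(1,e^{-y})$, we have $c_x\le\gamma e^{2\beta h_1-2K\Delta_x}$. At most $2b_X$ sites of $X$ touch a broken edge, and all the others have $\Delta_x\ge1$. The right side of (4), evaluated on $\bar\Psi$ and divided by $\bar\Psi$, is therefore at most
$$2\rho\gamma e^{2\beta h_1}\sum_{x\in X}e^{-K\Delta_x}\le\frac K{4\tau}\big(2b_X+e^{-K}|X|\big)\le\frac1\tau\Big(\frac K2b_X+|X|\Big)=-\frac{\partial_t\bar\Psi}{\bar\Psi}.$$
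The coefficients of (4) are nonnegative, so $\Psi\le\bar\Psi$. The lemma follows because $e^{2+\beta h_1}/\rho\le\varepsilon$. ∎

In a graph of maximal degree $D'$, at most $(eD')^{k-1}$ connected sets of size $k$ contain a given site [21]. We apply this with $D'=D^2$ and use $|\bar X|\le(D+1)|X|$. For $B\ge1$ and $a>0$ it gives
$$\sum_{X:\,x\in\bar X}B^{|\bar X|}a^{|X|}\le\sum_{k\ge1}\big(eD^2B^{D+1}a\big)^k. \tag{5}$$

## 3. The zeros of the generating function

**Theorem 1.** *Suppose that*
$$\varepsilon\le\frac1{9D^2}\Big(\frac{1-e^{-2K}}4\Big)^{D+1}. \tag{6}$$
*Then every zero of $\Gamma(\lambda)$ satisfies $\operatorname{Re}\lambda=-\beta/2$.*

For fixed $\beta h_1$, condition (6) holds at any $K>0$ if $t_{\rm f}$ is small, and at any $t_{\rm f}$ if $K$ is large.

To prove the theorem we attach a fugacity $z_x$ to each site. For $\Lambda\subset V$ we define
$$Z_\Lambda(z,u)=\sum_{\sigma\in\{\pm1\}^\Lambda}\vartheta^{b(\sigma)}\prod_{x:\,\sigma_x=-1}z_x\;\sum_{\mathcal X}\;\prod_{X\in\mathcal X}e^{-u|X|}A_X(\sigma;u)\prod_{x\in\Lambda\setminus\bigcup\mathcal X}e^{u(\sigma_x-1)}. \tag{7}$$
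Here $b$ counts broken edges inside $\Lambda$, and $\mathcal X$ runs over families of clusters with disjoint supports contained in $\Lambda$. Thus $Z_\emptyset=1$ and $\Gamma=\mathcal Ne^{uN}Z_V(\mathbf 1,u)$. For $\operatorname{Re}u\ge0$, each cluster factor is bounded by $\alpha_X$ and each factor $e^{u(\sigma_x-1)}$ by one.

For $x\in\Lambda$ we write $Z_\Lambda=Z_\Lambda^{x,+}+z_xZ_\Lambda^{x,-}$. For $P\subset\Lambda$ and $\eta\in\{\pm1\}^P$, let $Z_\Lambda[\eta]$ be the sum $Z_{\Lambda\setminus P}$ with boundary condition $\eta$. By this we mean that an extra factor $\vartheta$ is inserted for each broken edge between $\Lambda\setminus P$ and $P$. For $\eta\equiv+1$ we write $Z_\Lambda[+P]$. This equals $Z_{\Lambda\setminus P}(z',u)$, where $z'_y$ is $z_y$ multiplied by $\vartheta$ once for each neighbour of $y$ in $P$.

**Lemma 2.** *Assume (6). Let $\operatorname{Re}u>0$ and $|z_y|<1$ for all $y$. For every $\Lambda$, every $x\in\Lambda$, and every $\eta$ on a nonempty set $P\subset\Lambda$:*

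(a) $Z_\Lambda\ne0$;

(b) $|Z_\Lambda^{x,-}|\le|Z_\Lambda^{x,+}|$;

(c) $|Z_\Lambda^{x,+}|\ge\frac12|Z_\Lambda[+x]|$;

(d) $|Z_\Lambda[\eta]|\le|Z_\Lambda[+P]|$.

*Proof.* We use induction on $|\Lambda|$, the empty set being trivial. Assume the statements for all proper subsets of $\Lambda$.

We begin with (d). The polynomial $F=Z_{\Lambda\setminus P}$ is affine in each fugacity and has no zeros in the open unit polydisc. Take an edge $e$ from $y\in\Lambda\setminus P$ to $P$, and write $F=a+z_ya'$. Then $a\neq0$ and $|a'|\le|a|$. Introduce a new variable $\zeta_e$ and replace $F$ by
$$(a+\vartheta z_ya')+\zeta_e(\vartheta a+z_ya').$$
This again has no zeros in the open polydisc, because
$$|a+\vartheta z_ya'|^2-|\vartheta a+z_ya'|^2=(1-\vartheta^2)\big(|a|^2-|z_ya'|^2\big)>0 .$$
Repeat the operation for all such edges. Then set $\zeta_e=\zeta$ on the $k$ edges ending at a negative spin of $\eta$, and $\zeta_e=0$ on the others. The result is a polynomial in $\zeta$ of degree at most $k$, with no root in the open unit disc. Its constant term is $Z_\Lambda[+P]$ and its coefficient of $\zeta^k$ is $Z_\Lambda[\eta]$. This proves (d).

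Next let $P\ni x$, and let $y\in\Lambda\setminus P$ be adjacent to $P$, so that $|z'_y|\le\vartheta$. Statements (b) and (c) for $\Lambda\setminus P$, at fugacities $z'$, give
$$|Z_\Lambda[+P]|\ge(1-\vartheta)\,|Z^{y,+}_{\Lambda\setminus P}(z',u)|\ge\frac{1-\vartheta}2\,|Z_\Lambda[+(P\cup y)]| .$$
A support containing $x$ is connected, so it can be built from $x$ by adding one adjacent site at a time. Hence
$$|Z_\Lambda[+\bar X]|\le\Big(\frac2{1-\vartheta}\Big)^{|\bar X|}|Z_\Lambda[+x]|\qquad(x\in\bar X\subset\Lambda). \tag{8}$$

We now split $Z^{x,\pm}_\Lambda$ according to whether $x$ belongs to a support. If it does not, we obtain $Z_\Lambda[+x]$ for the upper sign and $e^{-2u}Z_\Lambda[\eta_x=-1]$ for the lower sign. If $x\in\bar X$, we fix the spins $\eta$ in $\bar X$, and the sum over everything outside $\bar X$ is $Z_\Lambda[\eta]$. By Lemma 1, (d) and (8), these terms contribute at most
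$$\sum_{X:\,x\in\bar X\subset\Lambda}\ \sum_{\eta}\vartheta^{b_X(\eta)}\alpha_X(\eta)\,|Z_\Lambda[\eta]|\le|Z_\Lambda[+x]|\sum_{X:\,x\in\bar X}\Big(\frac4{1-\vartheta}\Big)^{|\bar X|}\varepsilon^{|X|}\le\frac12|Z_\Lambda[+x]| .$$
The last step uses (5) and (6). This proves (c), and also $|Z_\Lambda^{x,-}|\le\frac32|Z_\Lambda[+x]|$. By induction $Z_\Lambda[+x]\ne0$. The ratio $R=Z_\Lambda^{x,-}/Z_\Lambda^{x,+}$ is therefore holomorphic, and $|R|\le3$.

Symmetry improves this bound to one. Take $|z_y|=1$ for all $y\ne x$, and take $u$ imaginary. By (3), $A_X(-\sigma;u)=\overline{A_X(\sigma;u)}$. Reversing all spins in (7) gives
$$e^{u|\Lambda|}Z_\Lambda^{x,-}=\Big(\prod_{y\ne x}z_y\Big)\,\overline{e^{u|\Lambda|}Z_\Lambda^{x,+}} .$$
The entire function $Z_\Lambda^{x,+}$ is not identically zero, so it is nonzero almost everywhere on this boundary set. Hence $R$ has boundary values of modulus one almost everywhere. Map the half-plane $\operatorname{Re}u>0$ onto a disc. A bounded holomorphic function on a polydisc is the Poisson integral of its radial limits on the torus [22], so $|R|\le1$. This is (b). Finally $Z_\Lambda=Z_\Lambda^{x,+}(1+z_xR)\ne0$, which is (a). ∎

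*Proof of Theorem 1.* Put all fugacities equal to $\zeta$ and let $\zeta\uparrow1$. The limit $Z_V(\mathbf 1,u)$ is positive for real $u$. By (a) and Hurwitz's theorem, it has no zeros with $\operatorname{Re}u>0$. Since $\Gamma$ is even in $u$, it has none with $\operatorname{Re}u<0$ either. ∎

The theorem also constrains typical fluctuations, by the argument used in equilibrium in [23]. The function $s\mapsto\Gamma(-\beta/2+s)$ is even and of exponential type, so Hadamard's theorem gives
$$\Gamma(-\beta/2+s)=\Gamma(-\beta/2)\prod_j\big(1+s^2/s_j^2\big),\qquad s_j>0 .$$
At $s=\beta/2$, two logarithmic derivatives yield
$$\langle W\rangle=\sum_j\frac{2s}{s^2+s_j^2},\qquad \operatorname{Var}W=\sum_j\frac{2(s_j^2-s^2)}{(s^2+s_j^2)^2}.$$
Thus (6) implies $\operatorname{Var}W\le2k_{\rm B}T\,\langle W\rangle$. The Gaussian fluctuation–dissipation relation survives far from equilibrium as an upper bound.

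## 4. The distribution of work in a large system

We now take $V=\{1,\dots,L\}^d$ with nearest-neighbour edges, so that $N=L^d$ and $D=2d$. We set $g_L=N^{-1}\log\Gamma$.

**Theorem 2.** *For all values of the parameters, $g(\lambda)=\lim_Lg_L(\lambda)$ exists for real $\lambda$. The work per site $W/N$ satisfies a large-deviation principle, at speed $N$, with rate function $\phi(w)=\sup_\lambda[\lambda w-g(\lambda)]$. If $w_*\ge0$ denotes the right derivative of $g$ at $-\beta/2$, then*
$$\phi(w)=-\frac{\beta w}2-g(-\beta/2)\qquad\text{for }|w|\le w_*. \tag{9}$$
*Under (6), $g$ is analytic at every $\lambda\ne-\beta/2$.*

*Proof.* Pack the box with cubes of side $\ell$, leaving $O(N\ell/L)$ sites over. Delete every edge which is not inside a cube. The number of deleted edges is $k=O(N/\ell+N\ell/L)$. Let $\mathsf P$ and $\mathsf Q$ be the path laws before and after the deletion.

The rates are bounded above and away from zero, and they change only at the ends of deleted edges. Hence $|\log(d\mathsf P/d\mathsf Q)|\le C(k+n)$, where $n$ counts the flips at these sites. Under either law, $n$ is dominated by a Poisson variable of mean $2k\gamma t_{\rm f}$. For $p>1$ and $F\ge0$, Hölder's inequality gives
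$$\mathsf P(F)\le e^{C_pk}\,\mathsf Q(F^p)^{1/p},\qquad \mathsf Q(F)\le e^{C_pk}\,\mathsf P(F^p)^{1/p}. \tag{10}$$

Under $\mathsf Q$, the work is a sum of independent, identically distributed contributions from the cubes, plus a term $O(N\ell/L)$. Taking $F=e^{\lambda W}$ and using $|W|\le2h_1N$, we obtain
$$\limsup_{L\to\infty}|g_L(\lambda)-g_\ell(\lambda)|\le C'_p/\ell+4h_1|\lambda|(p-1).$$
Letting $\ell\to\infty$ and then $p\downarrow1$ proves that $g$ exists.

The large-deviation upper bound follows from Chebyshev's inequality. For the lower bound, let $O$ be an open set containing $w$, and let $\phi_\ell$ be the Legendre transform of $g_\ell$. Cramér's theorem for the cubes and (10) give
$$\liminf_{L\to\infty}N^{-1}\log\mathsf P(W/N\in O)\ge-p\inf_O\phi_\ell-pC'_p/\ell .$$
The finite convex functions $g_\ell$ converge pointwise to $g$. By Wijsman's theorem there are then points $w_\ell\to w$ with $\phi_\ell(w_\ell)\to\phi(w)$ [24, Theorems 7.17 and 11.34]. Taking the same limits proves the lower bound.

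By symmetry, the subdifferential of $g$ at $-\beta/2$ is $[-w_*,w_*]$, which gives (9).

Under (6), $g_L$ is holomorphic in each of the half-planes bounded by $\operatorname{Re}\lambda=-\beta/2$. There $e^{g_L}$ has no zeros and satisfies $|e^{g_L}|\le e^{2h_1|\lambda|}$. The theorems of Vitali and Hurwitz show that the limit is analytic. ∎

The path phase transition is thus the statement $w_*>0$. When it holds, the probability of a work close to $Nw$ is proportional to $e^{\beta Nw/2}$ throughout $|w|\le w_*$, up to factors $e^{o(N)}$. The corner is quoted in [5] at $\lambda=1/2$, with $\beta=1$. With the convention $\langle e^{\lambda W}\rangle$, the symmetric point is $-\beta/2$.

## 5. A path phase transition on the lattice

Let $m^*(K)$ be the equilibrium spontaneous magnetization on $\mathbb Z^d$. For $d\ge2$ there is $K_c\in(0,\infty)$ such that $m^*$ vanishes below $K_c$ and is positive above it [25].

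**Theorem 3.** *Fix $d\ge2$, the value of $\beta h_1$, and $K_0\in(0,K_c)$. There is $\theta>0$, depending only on these data, with the following property. Suppose that $K\ge K_0$ and*
$$0<\gamma t_{\rm f}\le\theta\,|K-K_c| .$$

(i) *If $K>K_c$, then $w_*>0$. The corner at $\lambda=-\beta/2$ is the only singularity of $g$ on the real axis.*

(ii) *If $K<K_c$, then $w_*=0$ and $g$ is differentiable everywhere.*

For a linear ramp of rate $r=2h_1/t_{\rm f}$, the transition is therefore present for all $\beta J\ge K_c+2\gamma h_1/(\theta r)$. The theorem follows from two estimates on $w_*$, the first of which covers strong coupling.

**Proposition 1.** *For $d\ge2$ there are $K_1$ and $C$, depending only on $d$, such that $K\ge K_1$ and (6) imply*
$$\frac{w_*}{2h_1}\ge1-C\,(e^{-K}+\varepsilon).$$

*Proof.* Let $\mu$ be the path law reweighted by $e^{-\beta W/2}$, which corresponds to $u=0$. Let $\mu^+$ be $\mu$ conditioned on $\sigma=+1$ on the set $\partial V$ of sites having a neighbour outside the box. Its normalization is $Z_V(z,0)$, with $z_x=0$ on $\partial V$ and $z_x=1$ elsewhere. By continuity, statements (b)–(d) of Lemma 2 hold for such arguments.

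For real $u$, the coefficients of $Z_\Lambda$ are positive. Indeed, undoing the expansion restores $q_x$ at the sites whose neighbours all lie in $\Lambda$, and leaves the other sites frozen. For $z\in[0,1]^\Lambda$, statement (c) then gives $Z_\Lambda\ge\frac12Z_\Lambda[+x]$. Iterating this and using (d), we find for any set $P$
$$Z_V[\eta]\le2^{|P|}Z_V,\qquad\eta\in\{\pm1\}^P. \tag{11}$$
By (b), pinning one spin to $+1$ costs at most a factor two. Hence $\mu(\sigma=+1\text{ on }\partial V)\ge2^{-|\partial V|}$.

Let $S$ be a set of edges, with set of endpoints $P_0$. In (7), single out the family $\mathcal X_0$ of clusters whose supports meet $P_0$. Let $P$ be the union of these supports with $P_0$, and fix the spins $\eta$ in $P$. The rest of the sum is $Z_V[\eta]$.

Each broken edge inside $P$ carries a weight $e^{-2K}$, and Lemma 1 uses up at most a factor $e^K$ of it. By (11), (5) and (6),
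$$\mu^+(\text{all edges of }S\text{ are broken in }\sigma)\le e^{-K|S|}\,4^{|P_0|}\sum_{\mathcal X_0}\prod_{X\in\mathcal X_0}4^{|\bar X|}\varepsilon^{|X|}\le e^{-K|S|}\,6^{|P_0|}\le(36e^{-K})^{|S|}.$$
If $\sigma_x=-1$, some minimal set of edges separating $x$ from infinity is entirely broken. There are at most $C_d^n$ such sets of size $n$ [26]. Peierls' argument gives $\mu^+(\sigma_x=-1)\le Ce^{-K}$ for $K\ge K_1$.

A site which is not frozen must belong to a cluster. The same expansion therefore gives
$$\mu^+(x\text{ is not frozen})\le\sum_{X\ni x}4^{|\bar X|}\varepsilon^{|X|}\le C\varepsilon .$$
We have $y_x=1$ at a frozen site with $\sigma_x=+1$, and $y_x\ge-1$ in all cases. Consequently $\mu^+(y_x)\ge1-C(e^{-K}+\varepsilon)$, after enlarging $C$. For $u>0$, Jensen's inequality yields
$$\frac{\Gamma(-\beta/2-u/2h_1)}{\Gamma(-\beta/2)}=\mu\big(e^{u\sum_xy_x}\big)\ge2^{-|\partial V|}\exp\big\{uN\,[1-C(e^{-K}+\varepsilon)]\big\}.$$
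Take logarithms, divide by $Nu$, and let $L\to\infty$ and then $u\downarrow0$. ∎

A contour argument cannot reach the critical point. There we compare the path ensemble with two equilibrium Ising models.

**Proposition 2.** *For $0<K_0<K_1<\infty$ there are $C$ and $\varepsilon_1>0$, depending only on $d,K_0,K_1$, such that the following holds. If $K_0\le K\le K_1$ and $\varepsilon\le\varepsilon_1$, then, with $\delta=C\varepsilon<1$,*
$$(1-\delta)\,m^*\big((1-\delta)K\big)\le\frac{w_*}{2h_1}\le(1+\delta)\,m^*\big((1+\delta)K\big). \tag{12}$$

*Proof.* The constant $C$ may change from line to line, and we take $\varepsilon_1$ small enough for (6) to hold. Put $a_X=A_X\exp(-u\sum_{x\in X}\sigma_x)$, so that
$$\Gamma=\mathcal N\sum_\sigma\vartheta^{b(\sigma)}e^{uM(\sigma)}\sum_{\mathcal X}\prod_{X\in\mathcal X}a_X(\sigma;u). \tag{13}$$
Since $b_X\le D|X|$, Lemma 1 gives $|a_X|\le(C\varepsilon)^{|X|}$ for complex $|u|\le2$.

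Choose a site $x(X)\in X$ and write $a_X=a^0_X+\sigma_{x(X)}a^1_X$, with $a_X^0$ and $a_X^1$ even in $\sigma$. By (3), $a^0_X$ is even in $u$ and $a^1_X$ is odd in $u$. For $0<u\le1$, Cauchy's estimates give
$$|a^0_X|,\quad u^{-1}|a^1_X|,\quad u^{-1}|\partial_ua^0_X|,\quad|\partial_ua^1_X|\ \le\ (C\varepsilon)^{|X|}. \tag{14}$$

We pass to the random-cluster representation [27]. Add a ghost site $\mathfrak g$, with spin $+1$, joined to every site. Put $v_e=e^{2K}-1$ on lattice edges and $v_e=e^{2u}-1$ on ghost edges. Let $\chi_e$ be the indicator that $e$ is unbroken. Then $\vartheta^be^{uM}$ equals $\prod_e(1+v_e\chi_e)$ times a factor independent of $\sigma$.

Let $f$ be a polynomial which is affine in each $\chi_e$. For a bond configuration $n$, with $n_e\in\{0,1\}$, let $\mathcal Tf(n)$ be the result of substituting $(1+1/v_e)n_e$ for $\chi_e$. Since $\chi_e(1+v_e\chi_e)=(1+v_e)\chi_e$, we have
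$$f(\chi)\prod_e(1+v_e\chi_e)=\sum_n\mathcal Tf(n)\prod_{e:\,n_e=1}v_e\chi_e. \tag{15}$$

An even function of the spins in $\bar X$ is a polynomial of this kind in the variables $\chi_e$ of a fixed spanning tree of $\bar X$. The absolute values of its coefficients sum to at most $3^{|\bar X|}$ times its maximum modulus. Also $\sigma_x=2\chi_{x\mathfrak g}-1$. This defines $\mathcal Ta_X$. The only large factor in it, $1/v_{x\mathfrak g}\le1/(2u)$, multiplies $a^1_X$ and is compensated by (14). Hence
$$|\mathcal Ta_X|\le(C\varepsilon)^{|X|},$$
uniformly in $n$ and in $0<u\le1$.

Let $\Xi_\Lambda(n)=\sum_{\mathcal X}\prod_{X\in\mathcal X}\mathcal Ta_X(n)$, with all supports inside $\Lambda$. It satisfies
$$\Xi_\Lambda=\Xi_{\Lambda\setminus x}+\sum_{X:\,x\in\bar X\subset\Lambda}\mathcal Ta_X\;\Xi_{\Lambda\setminus\bar X}.$$
We claim that
$$\Xi_\Lambda>0,\qquad|\Xi_\Lambda/\Xi_{\Lambda\setminus x}-1|\le C\varepsilon\le\tfrac12. \tag{16}$$
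If this holds for smaller sets, then $\Xi_{\Lambda\setminus\bar X}\le2^{|\bar X|}\Xi_{\Lambda\setminus x}$, and (5) proves it for $\Lambda$.

Disjoint supports involve disjoint sets of edges, so (15) applies to each product in (13). Summing over the spins produces the probability measure
$$\nu(n)\propto2^{k(n)}\,\Xi_V(n)\prod_ev_e^{n_e},$$
where $k(n)$ counts the connected components which do not contain $\mathfrak g$.

If $x\in V$ is an end of $e$, then $\Xi_{V\setminus x}$ does not depend on $n_e$. By (16), the conditional odds that $e$ is open under $\nu$ lie within factors $1\pm\delta$ of the odds in the ordinary random-cluster measure. The latter odds equal $v_e$ if the ends of $e$ are otherwise connected, and $v_e/2$ if they are not. In particular they increase with the other bonds.

We use Holley's criterion [28, Theorem 4.8]. For two strictly positive measures, the second dominates the first if its conditional odds at $n'$ are at least those of the first at $n$, whenever $n\le n'$. By convexity,
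$$e^{2(1-\delta)t}-1\le(1-\delta)(e^{2t}-1),\qquad e^{2(1+\delta)t}-1\ge(1+\delta)(e^{2t}-1)$$
for $t\ge0$. Thus $\nu$ lies between the random-cluster measures with parameters $((1\pm\delta)K,(1\pm\delta)u)$. In those measures, the probability of $x\leftrightarrow\mathfrak g$ is the Ising magnetization at $x$. If $m_L(K,u)$ denotes the equilibrium magnetization per site at dimensionless field $u$, then
$$m_L\big((1-\delta)K,(1-\delta)u\big)\le\frac1N\sum_x\nu(x\leftrightarrow\mathfrak g)\le m_L\big((1+\delta)K,(1+\delta)u\big). \tag{17}$$

It remains to relate these probabilities to the work. Differentiate (13) and apply (15), keeping the differentiated term's factor $\sigma_x$ as an observable. Given $n$, its average is $\mathbf 1_{x\leftrightarrow\mathfrak g}$. We obtain
$$\partial_u\log\Gamma=\sum_x\nu(x\leftrightarrow\mathfrak g)+\sum_X\nu\Big(\big[\mathcal T\partial_ua^0_X+\mathbf 1_{x(X)\leftrightarrow\mathfrak g}\,\mathcal T\partial_ua^1_X\big]\frac{\Xi_{V\setminus\bar X}}{\Xi_V}\Big).$$
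By (14), (16) and (5), the second sum has modulus at most $C\varepsilon\sum_x[u+\nu(x\leftrightarrow\mathfrak g)]$. The bound on the conditional odds gives $\nu(x\leftrightarrow\mathfrak g)\ge\nu(n_{x\mathfrak g}=1)\ge u/C$. Therefore
$$\partial_u\log\Gamma=(1+O(\varepsilon))\sum_x\nu(x\leftrightarrow\mathfrak g),$$
uniformly in $L$ and in $0<u\le1$.

Combine this with (17), enlarging $\delta$ if necessary. For $u>0$ the limiting free energies are convex and differentiable, by Theorem 2 and the classical Lee–Yang theorem. Their finite-volume derivatives therefore converge as $L\to\infty$. Letting $u\downarrow0$ afterwards gives (12). ∎

*Proof of Theorem 3.* For $K\ge K_0$, the ratio $|K-K_c|/K$ is bounded, so (1) gives $\varepsilon\le C\theta$. For small $\theta$, condition (6) holds, and Theorem 2 excludes singularities away from $-\beta/2$.

Choose $K_1>K_c$ large enough, and then $\theta$ small enough, that Proposition 1 gives $w_*\ge h_1$ for $K\ge K_1$. For $K_0\le K\le K_1$ we use Proposition 2. There
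$$\delta K\le C'\gamma t_{\rm f}\le\tfrac12|K-K_c|$$
if $\theta$ is small. Both $(1-\delta)K$ and $(1+\delta)K$ then lie on the same side of $K_c$ as $K$, and (12) proves both statements. ∎

The bounds (12) also give the width of the exponential interval. In two dimensions, Yang's formula $m^*=(1-\sinh^{-4}2K)^{1/8}$ [29] shows that $w_*$ is bounded above and below by constant multiples of $h_1(K-K_c)^{1/8}$, for $K_c<K\le K_1$ in the region of Theorem 3.

## 6. The mean-field model revisited

In general the Legendre transform of $g$ gives only the convex envelope of the rate function [30]. On the lattice the two coincide, because distant regions can fluctuate independently at a surface cost. We now show that they differ at every corner of the model of [5].

Let $f_h(m)$ be the Curie–Weiss free energy density on $[-1,1]$, and let $h(t)$ be a linear ramp. Eliminating the momentum from the action of [5] gives, up to a constant,
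$$I[m]=\beta f_{-h_1}(m(-\tau))+\frac\beta{4\omega_0}\int\big(\dot m+\omega_0f'_h(m)\big)^2dt,\qquad w[m]=-\int\dot h\,m\,dt ,$$
where $\omega_0$ is the mobility and the paths belong to $H^1$. The saddle-point rate function and path free energy are
$$\phi_{\rm MF}(w)=\min_{w[m]=w}I[m],\qquad g_{\rm MF}(\lambda)=-\min_m\big(I[m]-\lambda w[m]\big).$$

**Proposition 3.** *For all $J$, $t_{\rm f}$ and real $\lambda$, the functional $I-\lambda w$ has finitely many minimizers. Hence $\phi_{\rm MF}(w)>\lambda w-g_{\rm MF}(\lambda)$ for all but finitely many $w$.*

*Proof.* Integrating the cross term, we find, up to a constant,
$$I-\lambda w=\frac\beta2\big[f_{-h_1}(m(-\tau))+f_{h_1}(m(\tau))\big]+\int\Big[\frac{\beta\dot m^2}{4\omega_0}+\frac{\beta\omega_0}4f_h'(m)^2+\Big(\lambda+\frac\beta2\Big)\dot h\,m\Big]dt .$$
Lower semicontinuity and the kinetic term show that the minimizers form a nonempty compact set in the uniform norm. The same argument shows that the constrained minimum is attained whenever it is finite.

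Near $m=\pm1$, the boundary terms and the potential increase strictly with $|m|$, uniformly in $t$. Clipping a path which enters this region lowers its action. All minimizers therefore stay in a fixed compact subinterval of $(-1,1)$.

Each minimizer solves an analytic second-order Euler–Lagrange equation, with $\dot m=\omega_0f'_h$ at $t=-\tau$ and $\dot m=-\omega_0f'_h$ at $t=\tau$. It is thus determined by its initial value. The initial values of the minimizers form a compact set $\mathcal M\subset(-1,1)$.

Near an accumulation point of $\mathcal M$, the final boundary condition is an analytic equation for the initial value. It has accumulating solutions, so it holds identically. The nearby solutions then form a smooth family of critical points. The action is constant along this family, and all its members are minimizers. The set of accumulation points of $\mathcal M$ is therefore open and closed in $(-1,1)$. Being compact, it is empty, so $\mathcal M$ is finite.

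Finally, equality in $\phi_{\rm MF}(w)\ge\lambda w-g_{\rm MF}(\lambda)$ requires a minimizer with work $w$. ∎

At a corner of $g_{\rm MF}$, the rate function touches its supporting line at both ends of the coexistence interval. It lies strictly above the line at all but finitely many points in between. It is therefore nonconvex, and the exponential law inferred in [5] does not hold in that model.

## 7. Discussion

We have shown that the path phase transition is present in short-range ferromagnets in every dimension $d\ge2$, at finite driving speed. In the region we control, it occurs at a single value of $\lambda$, its threshold is within $O(t_{\rm f})$ of the equilibrium critical coupling, and it produces an exponential interval in the work distribution.

Some restriction on the protocol is necessary in Theorem 1. Suppose that the field rises quickly to zero, rests there for a long time, and then rises quickly to $h_1$. On a fixed graph, $\Gamma(\lambda)$ tends locally uniformly to the product of equilibrium averages
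$$\langle e^{-\lambda h_1M}\rangle_{-h_1}\,\langle e^{-\lambda h_1M}\rangle_{0}.$$
The second factor has zeros on $\operatorname{Re}\lambda=0$. By Hurwitz's theorem, zeros then leave the line $\operatorname{Re}\lambda=-\beta/2$.

Our constants are not optimized, and two questions remain open. Inside the window $|K-K_c|<\gamma t_{\rm f}/\theta$, we have not shown that a single curve separates the two regimes. We have also not determined whether the corner disappears when the reversal is made very slow at fixed coupling.
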